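\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathtools}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Isome}{\operatorname{Isome}}
\newcommand{\AutIsome}{\operatorname{AutIsome}}
\newcommand{\dif}{\,\mathrm{d}}

\begin{document}

\title[Isometries via harmonic functions]{Isometries of nilpotent metric groups via harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kivioja and Le Donne proved that an isometry between connected nilpotent Lie groups is affine, for any left-invariant distances compatible with the topologies.
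Their argument rests on the solution of Hilbert's fifth problem and on Wolf's theorem on Riemannian nilmanifolds.
We give a short elementary proof that needs neither.
The increments of an isometry have the same average over every small ball of a given radius.
By a maximum principle and an induction on the target group, this forces the map to be affine.
The same argument gives the theorem of Morris, Morris, and Verret on Cayley graphs of torsion-free nilpotent groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Following \cite{KL}, we call a Lie group with a left-invariant distance a \emph{metric Lie group} if the metric topology and the manifold topology agree.
\emph{Isometries} are always understood to be surjective.
A map $F$ between groups is \emph{affine} if $x\mapsto F(1)^{-1}F(x)$ is a homomorphism.
The purpose of this paper is to give a simple proof of the following result.

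\begin{thm}[Kivioja--Le Donne {\cite[Theorem 1.2]{KL}}]\label{main:thm}
Let $N_1$ and $N_2$ be metric Lie groups that are connected and nilpotent.
Then every isometry $F\colon N_1\to N_2$ is affine.
\end{thm}

The groups need not be simply connected, and the distances need not be geodesic or proper.
As in \cite{KL}, it follows that
\begin{itemize}
\item[{[\ref{main:thm}.i]}] the metric space underlying a connected nilpotent metric Lie group determines it, among such groups, up to Lie group isomorphism;
\item[{[\ref{main:thm}.ii]}] its isometry group splits into left translations and isometric automorphisms, see \eqref{semidirect}.
\end{itemize}

For Riemannian distances the theorem goes back to Wolf \cite{Wolf} and Wilson \cite{Wilson}, and for Carnot groups to \cite{Pansu,Hamenstadt,Kishimoto,LO}.
The proof in \cite{KL} is a reduction to the Riemannian case.
The Gleason--Montgomery--Zippin theory \cite{MZ} makes the isometry group a Lie group.
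From this one gets that isometries are smooth, and then that they preserve suitable Riemannian metrics.
Finally, Wolf's theorem recognizes the left translations as the nilradical of the Riemannian isometry group.
For later developments we refer to \cite{CKLNO} and \cite[Section 9.3]{LD}.
To our knowledge, the existing proofs for arbitrary distances all rely on the Lie structure of the isometry group.

The proof below uses none of these results, and it involves no derivatives.
Its prerequisites are the Ascoli--Arzel\`a theorem, the Haar measure of a compact group, universal covers, and exponential coordinates on nilpotent Lie groups.

The closest elementary argument that we know is due to Morris, Morris, and Verret \cite{MMV}, who proved the analogue of Theorem~\ref{main:thm} for word distances on finitely generated torsion-free nilpotent groups.
Like them, we use the distortion of commutators, an induction over central quotients, and the boundedness of a central error term.
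Where they work with bi-invariant orders and geodesic lines, we take averages.
We recover their theorem in Section~\ref{sec:examples}, where we also discuss the role of the assumptions.

Let us describe the argument and the origin of its ingredients.
The \emph{increments} of a map $F$ between groups are the maps
\[
F_x(y)\coloneqq F(x)^{-1}F(xy),
\]
and $F$ is affine exactly when $F_x$ does not depend on $x$.
If $F$ is an isometry, then all the $F_x$ send a small closed ball $B_1$ about the identity isometrically onto one and the same ball $B_2$.
Being a compact metric space, $B_1$ carries a probability measure $\mu$ of full support that is invariant under all isometries of $B_1$.
Therefore
\begin{equation}\label{mean:intro}
\int_{B_1}\log F_x(y)\dif\mu(y)\quad\text{does not depend on $x$.}
\end{equation}
Our main point is that \eqref{mean:intro}, together with uniform continuity, already implies that $F$ is affine, see Proposition~\ref{prop:mean}.
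Indeed, after passing to universal covers and arguing by induction, we have $F(xy)=F(x)F(y)c(x,y)$ with $c(x,y)$ central.
By \eqref{mean:intro} the error $c$ is harmonic in $y$, and so it is additive in $y$ by a Liouville theorem.
Associativity then makes it additive in $x$.
Since it is bounded in $x$, it vanishes.

The Liouville theorem in question, Proposition~\ref{prop:liouville}, is of a known type.
For finitely generated nilpotent groups it is stated by Shalom and Tao \cite{ST}, and there are more general results on harmonic functions of polynomial growth \cite{Alexopoulos,MPTY,PS}.
In Section~\ref{sec:harmonic} we prove the version that we need, adapting the classical maximum principle argument for the Choquet--Deny theorem \cite{CD}; see \cite{CH} for bounded functions on nilpotent groups.
Averaging over a compact group of isometries is used in \cite{KL} to build a scalar product, whereas here it builds a measure.
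The integral in \eqref{mean:intro} is the one that defines the center of mass of Buser and Karcher \cite{BK}, see also \cite[Section 5]{KMX}.

\section{Harmonic functions on nilpotent groups}\label{sec:harmonic}

\subsection{Uniform maps and harmonic functions}

Let $G$ be a Lie group, possibly discrete.
We call a Borel probability measure $\mu$ on $G$ \emph{admissible} if its support, always denoted by $B$, is compact and every element of $G$ is a finite product of elements of $B$.
A continuous function $u\colon G\to\R$ is \emph{harmonic} if
\[
u(x)=\int_B u(xy)\dif\mu(y)\qquad\text{for all }x\in G.
\]

Let $N$ be a connected and simply connected nilpotent Lie group.
Its exponential map is a diffeomorphism, and the Baker--Campbell--Hausdorff formula holds globally \cite[Theorem 1.2.1]{CG}.
We identify $N$ with its Lie algebra, so that $N$ is a vector space and its identity element is $0$.
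We fix a norm $|\cdot|$ on $N$, whose choice will not matter.

\begin{definition}[Uniform map]
For $F\colon G\to N$ and $y\in G$ put
\[
\ell_F(y)\coloneqq\sup_{x\in G}|F_x(y)|.
\]
The map $F$ is \emph{uniform} if $\ell_F$ is finite at every point of $B$ and $\ell_F(y)\to0$ as $y\to1$.
\end{definition}

Uniform maps are continuous, because $F(xy)=F(x)F_x(y)$.
For a uniform function $u\colon G\to\R$ we have $\ell_u(y)=\sup_x|u(xy)-u(x)|$, and hence
\begin{equation}\label{subadditive}
\ell_u(gh)\le\ell_u(g)+\ell_u(h),\qquad \ell_u(g^{-1})=\ell_u(g).
\end{equation}
In particular, $\ell_u$ is finite on all of $G$.
The uniform harmonic functions form a vector space, which contains the constants and is preserved by the left translations $u\mapsto u(g\,\cdot)$.

\subsection{A Liouville theorem}

In this subsection we fix an admissible measure $\mu$ on $G$ and prove the following statement.

\begin{proposition}\label{prop:liouville}
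If $G$ is nilpotent, then every uniform harmonic function $u\colon G\to\R$ is affine.
\end{proposition}

We begin with the directions that are central as far as $u$ can see.

\begin{lemma}\label{lemma:powers}
Let $u\colon G\to\R$ be uniform and harmonic, and let $z\in G$ satisfy $u(xz)=u(zx)$ for all $x\in G$.
Then $\ell_u(z^n)\ge n\,\ell_u(z)$ for all $n\ge1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:powers}]
The function $v(x)\coloneqq u(xz)-u(x)=u(zx)-u(x)$ is uniform and harmonic.
Replacing $u$ by $-u$ if necessary, we have $\sup v=\ell_u(z)$.
So $w\coloneqq\ell_u(z)-v$ is nonnegative, uniform, and harmonic, and $w(x_k)\to0$ along some sequence $(x_k)$.

Let $b\in B$ and $\varepsilon>0$, and take an open neighborhood $U$ of $1$ on which $\ell_w\le\varepsilon$.
Then $\mu(bU)>0$ and
\[
w(x_k)=\int_B w(x_ky)\dif\mu(y)\ge\mu(bU)\bigl(w(x_kb)-\varepsilon\bigr).
\]
Since $\varepsilon$ is arbitrary, $w(x_kb)\to0$.
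Repeating the argument with the sequence $(x_kb)$, and so on, we get $w(x_kg)\to0$ for every $g\in G$.
Thus, as $k\to\infty$,
\[
\ell_u(z^n)\ge u(x_kz^n)-u(x_k)=\sum_{j=0}^{n-1}v(x_kz^j)\longrightarrow n\,\ell_u(z).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:liouville}]
Let $G^1=G$ and $G^{j+1}=[G,G^j]$.
We show by descending induction that $\ell_u$ vanishes on $G^j$ for all $j\ge2$.
For large $j$ the group $G^j$ is trivial.
Suppose that $j\ge 2$ and that $\ell_u$ vanishes on $G^{j+1}$, so that $u$ and $\ell_u$ factor through $G/G^{j+1}$.
Let $z=[a,b]$ with $a\in G$ and $b\in G^{j-1}$.
Modulo $G^{j+1}$ the element $z$ is central, and therefore $z^{n^2}\equiv[a^n,b^n]$.
Lemma~\ref{lemma:powers} and \eqref{subadditive} give
\[
n^2\ell_u(z)\le\ell_u([a^n,b^n])\le 2n\bigl(\ell_u(a)+\ell_u(b)\bigr)\qquad\text{for all }n\ge1,
\]
so $\ell_u(z)=0$.
Such elements $z$ generate $G^j$, which completes the induction.

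Thus $u$ factors through the Abelian group $G/G^2$.
For a fixed $g\in G$, the function $v(x)\coloneqq u(xg)-u(x)=u(gx)-u(x)$ is bounded, uniform, and harmonic, and it too factors through $G/G^2$.
Applying Lemma~\ref{lemma:powers} to $v$, we get $n\,\ell_v(z)\le2\sup|v|$ for all $z\in G$ and $n\ge1$.
Hence $v$ is constant, that is, $u(xg)-u(x)=u(g)-u(1)$.
\end{proof}

\section{Affinity of isometries}

\subsection{The mean increment condition}

We now pass from real-valued functions to maps with values in a nilpotent group.

\begin{proposition}\label{prop:mean}
Let $G$ be a nilpotent Lie group with an admissible measure $\mu$, and let $N$ be a connected and simply connected nilpotent Lie group.
If $F\colon G\to N$ is uniform and
\begin{equation}\label{mean}
\int_B F_x(y)\dif\mu(y)\quad\text{does not depend on $x\in G$,}
\end{equation}
then $F$ is affine.
\end{proposition}

\begin{proof}
Replacing $F$ by $F(1)^{-1}F$ does not change the increments, so we assume $F(1)=0$.
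We argue by induction on $\dim N$, the case $N=\{0\}$ being trivial.
Let $Z\neq\{0\}$ be the center of the Lie algebra $N$.
By the Baker--Campbell--Hausdorff formula, $p\zeta=\zeta p=p+\zeta$ for $p\in N$ and $\zeta\in Z$, and the linear projection $q\colon N\to N/Z$ is a group homomorphism.
So $(q\circ F)_x=q\circ F_x$, and $q\circ F$ is uniform and satisfies \eqref{mean}.
By induction $q\circ F$ is a homomorphism. Hence
\[
c(x,y)\coloneqq F_x(y)-F(y)\in Z
\qquad\text{and}\qquad
F(xy)=F(x)F(y)c(x,y).
\]
Expanding $F((ax)y)=F(a(xy))$ by this rule, we find
\begin{equation}\label{cocycle}
c(a,xy)-c(a,x)=c(ax,y)-c(x,y)\qquad\text{for all }a,x,y\in G.
\end{equation}

The right-hand side equals $F_{ax}(y)-F_x(y)$.
Its norm is at most $2\ell_F(y)$, and its integral in $y$ is zero by \eqref{mean}.
Looking at the left-hand side, we see that each linear coordinate of $c(a,\cdot)\colon G\to Z$ is uniform and harmonic.
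Since $c(a,1)=0$, Proposition~\ref{prop:liouville} shows that $c(a,\cdot)$ is a homomorphism.

Now \eqref{cocycle} reads $c(ax,y)=c(a,y)+c(x,y)$.
Consequently, for $y\in B$ and all $n\ge1$,
\[
n\,|c(a,y)|=|c(a^n,y)|\le2\ell_F(y)<\infty.
\]
So each homomorphism $c(a,\cdot)$ vanishes on $B$, and hence on $G$.
Therefore $F$ is a homomorphism.
\end{proof}

\subsection{Invariant measures on balls}

The following standard fact supplies the measure for which isometries satisfy \eqref{mean}.

\begin{lemma}\label{lemma:measure}
Every nonempty compact metric space $X$ has a Borel probability measure $\nu$ with support $X$ that is invariant under all isometries of $X$.
\end{lemma}

\begin{proof}
By the Ascoli--Arzel\`a theorem, the isometries of $X$ form a compact group $K$ in the uniform topology.
Let $m$ be its Haar probability measure and let $(p_j)_{j\ge1}$ be a dense sequence in $X$.
The probability measure
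\[
\nu(E)\coloneqq\sum_{j\ge1}2^{-j}\,m\{k\in K: k(p_j)\in E\}
\]
is $K$-invariant.
A nonempty open set $E$ contains some $p_j$.
Then $\{k:k(p_j)\in E\}$ is a neighborhood of the identity in $K$, so $\nu(E)>0$.
\end{proof}

\subsection{Proof of the theorem and of its consequences}

\begin{proof}[Proof of Theorem \ref{main:thm}]
Let $d_i$ be the distance on $N_i$, for $i\in\{1,2\}$.
After a left translation we have $F(1)=1$.
By left-invariance, each increment $F_x\colon N_1\to N_2$ is an isometry with $F_x(1)=1$.

Let $\pi_i\colon\tilde N_i\to N_i$ be the universal covering homomorphisms; the groups $\tilde N_i$ are nilpotent.
Let $\tilde F\colon\tilde N_1\to\tilde N_2$ be the continuous map that preserves the identity elements and satisfies $\pi_2\circ\tilde F=F\circ\pi_1$.
Each $\pi_i$ restricts to a homeomorphism between open neighborhoods of the identity elements, whose inverse we denote by $\sigma_i$.
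Near $1$ we have $\tilde F\circ\sigma_1=\sigma_2\circ F$.
Since the distances induce the manifold topologies, we can choose $r>0$ so small that each ball
\[
B_i\coloneqq\{p\in N_i:d_i(1,p)\le r\}
\]
is compact and lies in the domain of $\sigma_i$, and $\tilde F\circ\sigma_1=\sigma_2\circ F$ on $B_1$.
Then
\begin{equation}\label{lift}
\tilde F_x(\sigma_1(y))=\sigma_2\bigl(F_{\pi_1(x)}(y)\bigr)\qquad\text{for all }x\in\tilde N_1,\ y\in B_1.
\end{equation}
Indeed, for fixed $y$, both sides are continuous lifts of the map $x\mapsto F_{\pi_1(x)}(y)$ on the connected space $\tilde N_1$, and they agree at the identity.

Let $\nu$ be the measure on $B_1$ given by Lemma~\ref{lemma:measure}, and put $\mu\coloneqq(\sigma_1)_*\nu$.
The support $B=\sigma_1(B_1)$ of $\mu$ is a compact neighborhood of the identity in a connected group, so $\mu$ is admissible.
By \eqref{lift}, for $y\in B_1$ we have
\[
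\ell_{\tilde F}(\sigma_1(y))\le\max\{|\sigma_2(p)|: d_2(1,p)\le d_1(1,y)\}.
\]
This bound is finite and tends to $0$ as $y\to1$, so $\tilde F$ is uniform.
Moreover, $F^{-1}\circ F_{\pi_1(x)}$ restricts to an isometry of $B_1$, and hence it preserves $\nu$. Thus
\[
\int_B\tilde F_x\dif\mu=\int_{B_1}\sigma_2\circ F_{\pi_1(x)}\dif\nu=\int_{B_1}\sigma_2\circ F\dif\nu
\qquad\text{for all }x\in\tilde N_1.
\]
By Proposition~\ref{prop:mean} the map $\tilde F$ is a homomorphism.
Since $F\circ\pi_1=\pi_2\circ\tilde F$ and $\pi_1$ is onto, $F$ is a homomorphism as well.
\end{proof}

An isometry that preserves the identity elements is therefore an isomorphism of topological groups, and so of Lie groups. This gives [\ref{main:thm}.i].
Next, let $N$ be any connected nilpotent metric Lie group and let $\AutIsome(N)$ be its group of isometric automorphisms.
By the theorem, each element of the isometry group $\Isome(N)$ is uniquely of the form $L_p\circ\Phi$, where $L_p$ is a left translation and $\Phi\in\AutIsome(N)$.
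Since $\Phi\circ L_p\circ\Phi^{-1}=L_{\Phi(p)}$, we obtain [\ref{main:thm}.ii]:
\begin{equation}\label{semidirect}
\Isome(N)=N\rtimes\AutIsome(N).
\end{equation}

\section{Examples on the role of the assumptions}\label{sec:examples}

We use two examples from \cite[Section 4]{KL} to locate the assumptions of Theorem~\ref{main:thm} in the proof.

Nilpotency of the source enters only through Proposition~\ref{prop:liouville}, and solvability would not suffice.
Let $G$ be $\R^2\times\R$ with the product $(v,t)(v',t')=(v+R_tv',t+t')$, where $R_t$ is the rotation by the angle $t$.
Left translations of $G$ are Euclidean motions, see also \cite{Milnor}, so the identity map $F\colon G\to\R^3$ is an isometry of metric Lie groups.
Its increments $F_{(v,t)}(v',t')=(R_tv',t')$ have mean zero for the normalized Lebesgue measure on the unit ball, but they depend on $t$.
Accordingly, the first two coordinates are uniform harmonic functions on $G$ that are not affine.

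Connectedness serves to generate the source by a small ball and to lift the map to a simply connected target.
It cannot simply be dropped: on $\Z/4\Z$ with the discrete distance, the transposition of $1$ and $2$ is an isometry that fixes $0$ and is not an automorphism.
However, Proposition~\ref{prop:mean} does not ask $G$ to be connected, and it yields the discrete counterpart of Theorem~\ref{main:thm} at once.

\begin{corollary}[Morris--Morris--Verret \cite{MMV}]
Let $\Gamma_1$ and $\Gamma_2$ be torsion-free nilpotent groups, each with the word distance of a finite symmetric generating set.
Then every isometry $F\colon\Gamma_1\to\Gamma_2$ is affine.
\end{corollary}

\begin{proof}
By Malcev's theorem, a finitely generated torsion-free nilpotent group embeds in a connected and simply connected nilpotent Lie group \cite[Theorem 2.18]{Raghunathan}.
Fix such an embedding $\Gamma_2\subseteq N$.
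Let $B_i$ be the closed unit ball of $\Gamma_i$ and let $\mu$ be the normalized counting measure on $B_1$, which is admissible.
Each $F_x$ maps $B_1$ bijectively onto the finite set $B_2$.
Hence $F\colon\Gamma_1\to N$ satisfies \eqref{mean} and, as $\Gamma_1$ is discrete, it is uniform.
So Proposition~\ref{prop:mean} applies.
\end{proof}

\end{document}
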